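\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[sort]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\sX}{{\mathsf X}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\sbm}{\hat\sigma^2_{BM}}

\begin{document}

\title{Sharp Conditions for Strong Consistency of Batch Means in Markov Chain Monte Carlo}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fixed-width stopping rules for Markov chain Monte Carlo rely on a strongly
consistent estimator of the asymptotic variance. For batch means, existing
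proofs use strong invariance principles and so need a convergence rate, more
than two moments and sufficiently large batches. We show that for every
reversible Harris ergodic chain, every square-integrable function and every
$0<\theta<1$, batch means with batch size $\lfloor n^\theta\rfloor$ converges
almost surely to the asymptotic variance, whether that is finite or infinite.
Without reversibility, we prove strong consistency under the
Maxwell--Woodroofe condition and under a condition on the Poisson equation, and
hence under each of the usual rate and moment conditions for the central limit
theorem. We also find a necessary and sufficient condition on the batch sizes:
an increasing number of batches must grow faster than $\log\log n$. An example
shows that for nonreversible chains a functional central limit theorem is not
enough, and that our moment condition for geometrically ergodic chains is optimal.
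\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\pi$ be a probability distribution on a space $\sX$ and let
$g:\sX\to\mathbb R$ be a function whose mean $E_\pi g$ we wish to compute. In
Markov chain Monte Carlo (MCMC) one simulates a chain $X=\{X_0,X_1,\dots\}$ that
is Harris ergodic, meaning aperiodic and positive Harris recurrent with
invariant distribution $\pi$ \citep{mt}, and reports
$\bar g_n=n^{-1}\sum_{i=0}^{n-1}g(X_i)$. The error is judged through a central
limit theorem (CLT)
\begin{equation}\label{eq:clt}
\sqrt n(\bar g_n-E_\pi g)\stackrel{d}{\to}\mathrm N(0,\sigma_g^2)
\end{equation}
and an estimate $\hat\sigma_n^2$ of $\sigma_g^2$. A fixed-width procedure runs until
\begin{equation}\label{eq:stop}
t_*\,\hat\sigma_n/\sqrt n+p(n)\le\epsilon ,
\end{equation}
where $t_*$ is a quantile, $\epsilon$ is the target half-width and $p(n)$ guards
against early stopping. \citet{gw} showed that the final interval has the
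nominal coverage as $\epsilon\to0$, provided that a functional central limit
theorem (FCLT) holds and $\hat\sigma_n^2\to\sigma_g^2$ with probability 1.

The batch means (BM) estimator cuts the run into batches of size $b_n$, often
$b_n=\lfloor n^\theta\rfloor$ with $\theta=1/2$ or $1/3$. Building on
\citet{dam}, \citet{jhcn} proved that BM is strongly consistent for
geometrically ergodic chains when $E_\pi|g|^{4+\delta}<\infty$ and $b_n$ grows
quickly enough. \citet{bl} lowered the order of the moment to $2+\delta$.
\citet{fj} treated overlapping batches and lag windows, and \citet{vfj} treated
polynomially ergodic chains. All of these arguments pass through a strong
invariance principle, and later progress has come from sharpening it. If $g$
has more than $p>2$ moments, \citet{bv} obtain consistency for
$\theta>\max\{2/p,1/2\}$ under geometric or sufficiently fast polynomial
ergodicity. Under geometric drift and a one-step minorization, the
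approximation of \citet{pyz} allows $\theta>2/p$; see also \citet{mr} for
bounded $g$. This route cannot go much further, because even for independent
draws an approximation error $O(n^{1/p})$ forces $g$ to have $p$ moments.

A gap therefore remains between the conditions for \eqref{eq:clt} and those for
estimating its variance. A reversible chain with $E_\pi g^2<\infty$ obeys the CLT
exactly when its asymptotic variance is finite \citep{kv,brz}, with no
assumption on the rate of convergence. \citet{atch16} asked whether lag-window
estimators are consistent in that generality. It is natural to ask, more
broadly, whether BM works whenever the CLT does.

We show that the answer is yes for reversible chains, a class that includes all
Metropolis--Hastings samplers, and no in general. For nonreversible chains we
prove strong consistency under two general criteria for the CLT. In particular,
for geometrically ergodic chains it is enough that
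$E_\pi[g^2\log^+|g|]<\infty$, and this moment condition cannot be weakened. In
all these cases every $\theta\in(0,1)$ is allowed and no minorization condition
is assumed. We also determine exactly how large the batches may be.

We use martingale approximation in place of strong approximation, as
\citet{atch11} did for lag windows under geometric drift and more than two
moments. The main new ingredient is Lemma~\ref{lem:max}, an almost sure bound on
the squared oscillations of a martingale over blocks that needs only two moments.

Section~\ref{sec:theory} sets out the conditions on the chain.
Section~\ref{sec:oa} contains the consistency results, and
Section~\ref{sec:example} gives the counterexample. The longer proofs are in the
appendices.

\section{Basic Markov Chain Theory}
\label{sec:theory}

Throughout, $\sX$ is a standard Borel space, $X$ is Harris ergodic with kernel
$P$, and $E_\pi g^2<\infty$. Put $f=g-E_\pi g$ and $S_n=\sum_{i=0}^{n-1}f(X_i)$.
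We write $\|\cdot\|_p$ for the norm of $L^p(\pi)$ and
$\|\mu\|=\sup_A|\mu(A)|$ for a signed measure $\mu$. The letters $C$ and $c$
denote positive constants that may change from line to line.

Harris ergodicity gives $\|P^n(x,\cdot)-\pi\|\to0$ for every $x$, and so
\[
\beta_n:=\int\|P^n(x,\cdot)-\pi\|\,\pi(dx)\to0 .
\]
We use three standard consequences. First, if $U$ depends on the stationary
chain up to time $t$ and $W$ depends on it from time $t+n$ on, then
\begin{equation}\label{eq:cov}
|\cov(U,W)|\le2\beta_n\sup|U|\sup|W| .
\end{equation}
Second, a CLT or FCLT for the stationary chain holds for every initial
distribution. Third, there is a \emph{zero-one law}: a tail event $A$ of $X$ has
probability 0 or 1, the same for every initial distribution. Indeed,
$|\Pr_x(A)-\Pr_\pi(A)|\le\|P^m(x,\cdot)-\pi\|$ for all $m$, and applying this to
the shifted chain shows that $A$ is independent of every $(X_0,\dots,X_m)$.

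The chain is \emph{geometrically ergodic} if
$\|P^n(x,\cdot)-\pi\|\le M(x)t^n$ for some $t<1$ and some finite function $M$,
and \emph{uniformly ergodic} if $M$ can be taken bounded. Geometric ergodicity
implies that $\beta_n$ decays geometrically \citep{nt}. The chain is
\emph{polynomially ergodic of order $m$} if the bound holds with $n^{-m}$ in
place of $t^n$. It is \emph{reversible} if $\pi(dx)P(x,dy)=\pi(dy)P(y,dx)$.

We define $\sigma_g^2=\lim_n n\var_\pi(\bar g_n)$ whenever the limit exists in
$[0,\infty]$. For a reversible chain it always exists, and
\begin{equation}\label{eq:spec}
\sigma_g^2=\int_{[-1,1)}\frac{1+\lambda}{1-\lambda}\,\nu(d\lambda),
\end{equation}
where $\nu$ is the spectral measure of $f$, which has no mass at 1
\citep[Theorem 4]{hr}. We work under any one of the following conditions.
\begin{enumerate}
\item[(R)] $X$ is reversible and $\sigma_g^2<\infty$.
\item[(P)] The Poisson equation $h-Ph=f$ has a solution $h\in L^1(\pi)$ with
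$E_\pi|fh|<\infty$.
\item[(M)] $\sum_{n\ge1}n^{-3/2}\|f+Pf+\dots+P^{n-1}f\|_2<\infty$.
\end{enumerate}
Condition (R) is that of \citet{kv}, (P) is a variant of that of \citet{dr}, and
(M) is that of \citet{mw}. Between them they cover the five sufficient
conditions for the CLT listed by \citet{jhcn}.

\begin{lemma}\label{lem:five}
Each of the following implies (P) or (M).
\begin{enumerate}
\item $X$ is polynomially ergodic of order $m>1$, $E_\pi M<\infty$ and $g$ is bounded.
\item $X$ is polynomially ergodic of order $m$, $E_\pi M<\infty$ and
$E_\pi|g|^{2+\delta}<\infty$, where $m\delta>2+\delta$ and $\delta>0$.
\item $X$ is geometrically ergodic and $E_\pi[g^2\log^+|g|]<\infty$.
\item $X$ is geometrically ergodic and reversible.
\item $X$ is uniformly ergodic.
\end{enumerate}
Moreover, if $X$ is geometrically ergodic and $E_\pi|g|^{2+\delta}<\infty$ for
some $\delta>0$, then $f=h-Ph$ with $h\in L^p(\pi)$ for some $p>2$.
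\end{lemma}

\begin{proof}
The first three cases follow \citet{dmr}. Write $\chi_U$ for the nonincreasing
rearrangement of $|U|$ on $(0,1)$, extended by zero. The inequality of
\citet{rio} states that $|\cov(U,W)|\le2\int_0^{2\alpha}\chi_U\chi_W$, where
$\alpha$ is the strong mixing coefficient between $U$ and $W$. Take
$U=\{(1+|f|)\operatorname{sign}P^nf\}(X_0)$ and $W=f(X_n)$, for which
$\alpha\le\beta_n$. With $\chi=\chi_{1+|f|}$ we get
\begin{equation}\label{eq:rio}
E_\pi[(1+|f|)|P^nf|]\le2\int_0^{2\beta_n}\chi(s)^2\,ds .
\end{equation}
If the right side is summable, then (P) holds with $h=\sum_{n\ge0}P^nf$. The
right side is $O(\beta_n)$ in case 1. It is $O(\beta_n^{\delta/(2+\delta)})$ in
case 2, by H\"older's inequality. In case 3 its sum is at most
$C\int_0^1\chi^2(1+\log(1/s))\,ds$. This is finite because at each $s$ either
$\chi\le s^{-1/4}$ or $\log(1/s)\le4\log\chi$.

In cases 4 and 5, $\|P^nf\|_2$ decays geometrically, which gives (M). For case 4
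this is due to \citet{rr}. For case 5 it follows by Riesz--Thorin interpolation
between $L^1$ and $L^\infty$.

For the last claim, $\|P^nf\|_1$ decays geometrically by \eqref{eq:rio}, while
$\|P^nf\|_{2+\delta}\le\|f\|_{2+\delta}$. Hence $\|P^nf\|_p$ decays geometrically
for $2<p<2+\delta$.
\end{proof}

\subsection{Martingale Approximation}
\label{sec:mart}

Let $(X_i)_{i\in\mathbb Z}$ be the stationary chain and
$\cF_i=\sigma(X_j:j\le i)$. We call a sequence $(Z_i)$ \emph{stationary} if $Z_i$
is a fixed function of $(X_{i+j})_{j\in\mathbb Z}$. Such a sequence is ergodic.
Now let $Z$ be stationary with values in $\mathbb R$ or $\ell^2$, and let
$E|Z_0|^2<\infty$. It is a sequence of \emph{forward differences} if $Z_i$ is
$\cF_i$-measurable and $E(Z_i\mid\cF_{i-1})=0$. It is a sequence of
\emph{backward differences} if $Z_i$ is $\sigma(X_j:j\ge i-1)$-measurable and
$E(Z_i\mid X_j,\,j\ge i)=0$.

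All intervals $I=(s,t]$ are sets of integers. For any sequence $Z$ we write
\[
Z(I)=Z(s,t]=\sum_{i\in I}Z_i,\qquad Z^*(I)=\max_{J\subset I}|Z(J)|,
\]
where the maximum is over subintervals. Set $x_i=f(X_{i-1})$, so that $S_n=x(0,n]$.

\begin{lemma}\label{lem:approx}
Assume (R), (P) or (M). Then $x=D+r$, where $D$ is a real sequence of forward
differences and $r$ has the following property. For every $\epsilon>0$ there are
a constant $K$, forward differences $F$, backward differences $G$ and a
stationary sequence $\Theta\ge0$ such that
$E|F_0|^2+E|G_0|^2+E\Theta_0\le\epsilon$ and, with probability 1,
\begin{equation}\label{eq:dom}
r^*(I)^2\le K+F^*(I)^2+G^*(I)^2+\Theta(I)\qquad\text{for all }I .
\end{equation}
If $f=h-Ph$ with $h\in L^2(\pi)$, one can take $D_i=h(X_i)-Ph(X_{i-1})$ and $F=G=0$.
\end{lemma}

\begin{proof} See Appendix~\ref{app:approx}. \end{proof}

By Doob's inequality, \eqref{eq:dom} gives $E\,r^*(0,n]^2=o(n)$. The FCLT for
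stationary martingale differences \citep[Theorem 23.1]{bill} then yields the
FCLT for $S_n$, with $\sigma_g^2=ED_0^2<\infty$. These FCLTs are known
\citep{kv,dr,pu}. What we need below is the pathwise bound \eqref{eq:dom}.

\section{Output Analysis}
\label{sec:oa}

\subsection{Batch Means}
\label{sec:bm}

Let $b=b_n$ be positive integers with $b_n\to\infty$ and $n/b_n\to\infty$, and
let $a=a_n=\lfloor n/b_n\rfloor$. The BM estimator is
\[
\sbm=\frac{b}{a-1}\sum_{j=1}^a(\bar Y_j-\bar g_n)^2,\qquad
\bar Y_j=\frac1b\sum_{i=(j-1)b}^{jb-1}g(X_i).
\]
We call $b_n$ \emph{regular} if $\sup\{b_m/b_n:n/2\le m\le2n\}<\infty$. This holds
for $\lfloor n^\theta\rfloor$, and more generally whenever $b_n$ and $n/b_n$ are
within constant factors of nondecreasing sequences. The condition that governs
consistency is
\begin{equation}\label{eq:B}
\sum_{k}e^{-\epsilon\alpha_k}<\infty\ \text{ for every }\epsilon>0,
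\qquad\text{where }\ \alpha_k=\min_{2^{k-1}<n\le2^k}\frac n{b_n}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $X$ be Harris ergodic, with any initial distribution, and let
$E_\pi g^2<\infty$. Suppose that either
\begin{enumerate}
\item[(i)] one of (R), (P) and (M) holds, and $b_n$ is regular; or
\item[(ii)] $X$ is geometrically ergodic and $E_\pi|g|^{2+\delta}<\infty$ for some $\delta>0$.
\end{enumerate}
If \eqref{eq:B} holds, then $\sbm\to\sigma_g^2$ with probability 1. If
\eqref{eq:B} fails and $\sigma_g^2>0$, then $\limsup_n\sbm>\sigma_g^2$ with
probability 1.
\end{theorem}

\begin{proof} See Appendix~\ref{app:main}. \end{proof}

\begin{remark}
Condition \eqref{eq:B} holds if $a_n/\log\log n\to\infty$. The two are equivalent
when $a_n$ is within a constant factor of a nondecreasing sequence. To see this,
suppose that $a_n\le C\log\log n$ for infinitely many $n$. For those $n$, the
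first $\lfloor\log_2n\rfloor$ terms of the series are each at least
$(\log n)^{-C'\epsilon}$, so it diverges for small $\epsilon$.
\end{remark}

\begin{remark}
The assumption $\sum_n(b_n/n)^c<\infty$ of \citet{jhcn} implies \eqref{eq:B}.
Case (ii) therefore contains both of their propositions on BM, with no lower
bound on the growth of $b_n$. The necessity of \eqref{eq:B} uses only Harris
ergodicity and \eqref{eq:clt} with $\sigma_g^2>0$.
\end{remark}

\begin{corollary}\label{cor:five}
Under any of the five conditions of Lemma~\ref{lem:five}, BM with
$b_n=\lfloor n^\theta\rfloor$ is strongly consistent for every $\theta\in(0,1)$.
\end{corollary}

For reversible chains even the finiteness of the variance need not be assumed.

\begin{theorem}\label{thm:rev}
Let $X$ be Harris ergodic and reversible, with any initial distribution, and let
$E_\pi g^2<\infty$. If $b_n$ is regular and $a_n/\log n\to\infty$, then
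$\sbm\to\sigma_g^2\in[0,\infty]$ with probability 1.
\end{theorem}

\begin{proof} See Appendix~\ref{app:rev}. \end{proof}

\subsection{Practical Implementation Issues}
\label{sec:practical}

The argument of \citet{gw} now applies to the stopping rule.

\begin{corollary}\label{cor:fw}
Assume (i) or (ii) of Theorem~\ref{thm:main}, \eqref{eq:B} and $\sigma_g^2>0$.
Let $0<p(n)=o(n^{-1/2})$, and let $t_*$ be the $1-\delta/2$ quantile of Student's
distribution with $a_n-1$ degrees of freedom. Let $T$ be the first $n$ with
$a_n\ge2$ at which \eqref{eq:stop} holds for $\hat\sigma_n^2=\sbm$. Then, as
$\epsilon\to0$,
\[
\Pr\bigl(|\bar g_T-E_\pi g|\le t_*\hat\sigma_T/\sqrt T\bigr)\to1-\delta .
\]
\end{corollary}

\begin{proof}
Since $p>0$, we have $T\to\infty$. The inequality \eqref{eq:stop} holds at $T$
and fails at $T-1$. Theorem~\ref{thm:main} thus gives
$\epsilon^2T\to z^2\sigma_g^2$ with probability 1, where $z=\lim t_*$. The FCLT
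then gives \eqref{eq:clt} with $T$ in place of $n$.
\end{proof}

Batch sizes are often estimated from the run itself.
Proposition~\ref{prop:unif} in Appendix~\ref{app:main} shows that the convergence
in Theorem~\ref{thm:main} is uniform over $b\in[b_n/\kappa,\kappa b_n]$ for every
$\kappa\ge1$. One may therefore use $\lfloor\hat c_nn^\theta\rfloor$ for any random
sequence $\hat c_n$ that is almost surely bounded away from 0 and $\infty$.

Conditions (R) and (M), and those of Lemma~\ref{lem:five}, are preserved by
linear combinations of functions. Under them, polarization extends the
consistency result to the multivariate estimator of \citet{vfj}.

\subsection{Alternatives to BM}
\label{sec:alt}

Put $\hat x_i=g(X_{i-1})-\bar g_n$ and
$\hat\gamma_n(j)=n^{-1}\sum_{i=1}^{n-|j|}\hat x_i\hat x_{i+|j|}$. The lag-window
estimator is $\hat\sigma_w^2=\sum_{|j|<b_n}w(j/b_n)\hat\gamma_n(j)$.

\begin{corollary}\label{cor:lag}
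Let $w$ be even and absolutely continuous, with a derivative of bounded
variation. Suppose that $w(0)=1$ and $w=0$ outside $(-1,1)$. Under (i) or (ii) of
Theorem~\ref{thm:main} and \eqref{eq:B}, $\hat\sigma_w^2\to\sigma_g^2$ with
probability 1.
\end{corollary}

\begin{proof} See Appendix~\ref{app:lag}. \end{proof}

This covers the Bartlett, Parzen and Tukey--Hanning windows. For these windows
and bandwidths, case (R) answers the question of \citet{atch16}.

\section{An Example}
\label{sec:example}

\subsection{A Geometrically Ergodic Counterexample}

\begin{theorem}\label{thm:ex}
Let $\phi:[0,\infty)\to[1,\infty)$ be nondecreasing, with $\phi(t)=o(\log t)$ as
$t\to\infty$. There are a geometrically ergodic chain on a countable space and a
function $g$ with $E_\pi[g^2\phi(|g|)]<\infty$ such that
\begin{enumerate}
\item $0<\sigma_g^2<\infty$ and the FCLT holds with variance $\sigma_g^2$; but
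\item for every $\theta\in(0,1)$ and $b_n=\lfloor n^\theta\rfloor$,
$\limsup_n\sbm=\infty$ with probability 1.
\end{enumerate}
\end{theorem}

The chain is built from deterministic excursions, in the spirit of the
counterexample to the CLT of \citet{hagg}. Here the large values of $g$ cancel
within each excursion. The cancellation preserves the CLT, but it is lost when a
batch ends in the middle of an excursion.

Choose positive integers $m_k$ with $m_{k+1}\ge2m_k$ and $\phi(2^{m_k})\le m_k/k$.
Set
\[
p_k=4^{-m_k},\qquad M_k=(kp_k)^{-1/2}.
\]
The states are $0$, $+$, $-$, and $(k,\pm,i)$ for $k\ge1$ and $1\le i\le2m_k$. From
0 the chain moves to each of $+$ and $-$ with probability $1/4$, moves to each of
$(k,\pm,1)$ with probability $p_k/2$, and otherwise stays put. From $(k,\pm,i)$
with $i<2m_k$ it moves to $(k,\pm,i+1)$. From every other state it returns to 0.
Put $g(0)=0$, $g(\pm)=\pm1$ and
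\[
g(k,\pm,i)=\begin{cases}\pm M_k/m_k,& i\le m_k,\\ \mp M_k/m_k,& i>m_k.\end{cases}
\]
The claims of Theorem~\ref{thm:ex} are verified in Appendix~\ref{app:ex}.

\subsection{Summary}

For a reversible chain and a square-integrable $g$, BM with any batch size
$\lfloor n^\theta\rfloor$ is strongly consistent whenever there is a CLT, and it
diverges otherwise. For a nonreversible chain a CLT is not enough, and the
logarithm in case 3 of Lemma~\ref{lem:five} cannot be replaced by any function of
smaller order.

Three questions remain open. We do not know whether regularity of $b_n$ can be
dropped under (R). When $\sigma_g^2=\infty$, we do not know whether
$a_n/\log n\to\infty$ in Theorem~\ref{thm:rev} can be relaxed to \eqref{eq:B}.
Finally, we have not characterized the nonreversible chains for which BM is
strongly consistent.

\appendix

\section{Proof of Lemma~\ref{lem:approx}}
\label{app:approx}

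\subsection{Preliminary Results}

For $u\in L^2(\pi)$ put
\[
D_i[u]=u(X_i)-Pu(X_{i-1}),\qquad \cE(u)=\|u\|_2^2-\|Pu\|_2^2=E|D_0[u]|^2 .
\]
With $u_L=u\one(|u|>L)$ and a nonempty interval $I=(s,t]$,
\begin{equation}\label{eq:cob}
\max_{s\le j\le t}u(X_j)^2\le L^2+\sum_{i\in I}\{u_L(X_{i-1})^2+u_L(X_i)^2\}.
\end{equation}
The summands have small mean when $L$ is large. So the sequence
$u(X_{i-1})-u(X_i)$ satisfies \eqref{eq:dom} with $F=G=0$, which proves the last
sentence of the lemma. Constant factors in \eqref{eq:dom} can be absorbed into
$K$, $F$, $G$ and $\Theta$, and we do this without comment.

\subsection{Condition (R)}

We use the forward--backward decomposition of \citet{lz} and \citet{wu}. By
reversibility, $\tilde D_i[u]=u(X_{i-1})-Pu(X_i)$ are backward differences with
second moment $\cE(u)$. Define
\begin{equation}\label{eq:hm}
h_m=\psi_m(P)f,\qquad\psi_m(\lambda)=(1-\lambda)^{-1}\one(\lambda\le1-1/m).
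\end{equation}
Then $h_m-Ph_m\to f$ in $L^2(\pi)$. For $m<m'$, $\cE(h_{m'}-h_m)$ is the part of the
integral \eqref{eq:spec} over $(1-1/m,1-1/m']$. Hence $D[h_m]$ and
$\tilde D[h_m]$ have $L^2$ limits $D$ and $\tilde D$, and
$D_i+\tilde D_i=f(X_{i-1})+f(X_i)$. With $u=f+h_m+Ph_m$, this gives
\[
2r_i=(\tilde D_i-\tilde D_i[h_m])-(D_i-D_i[h_m])+u(X_{i-1})-u(X_i).
\]
Take $m$ large and apply \eqref{eq:cob} to $u$.

\subsection{Condition (P)}

Put $H_i=h(X_i)$ and $D_i=H_i-Ph(X_{i-1})$, so that $r_i=H_{i-1}-H_i$. We first
check that $D_i$ is square integrable. Let $\Psi_L(y)$ equal $y^2$ for $|y|\le L$
and $2L|y|-L^2$ otherwise. By convexity,
\[
\Psi_L(H_1)-\Psi_L(H_0)-\Psi_L'(H_0)(H_1-H_0)\ge0 .
\]
This variable has mean $E_\pi[\Psi_L'(h)f]\le2E_\pi|fh|$, and it tends to $r_1^2$
as $L\to\infty$. By Fatou's lemma $Er_1^2<\infty$, and so $ED_1^2<\infty$.

Now set
\[
F_i=D_i\one(|H_{i-1}|>L),\quad
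\eta_i=|x_iH_{i-1}|\one(|H_{i-1}|>L),\quad
\eta_i'=r_i^2\one(|r_i|>L).
\]
Then $EF_0^2+E\eta_0+E\eta_0'\to0$ as $L\to\infty$. For $I=(s,t]$, the quantity
$\Omega=r^*(I)$ is the difference between the largest and smallest of
$H_s,\dots,H_t$. Suppose that $\Omega>8L$. Changing signs if necessary, we may
assume that the largest value $H_j$ is at least $\Omega/2$.

Let $j'\in[s,t]$ be an index closest to $j$ with $H_{j'}\le H_j-\Omega/4$. Then
$H_j-H_{j'}=\pm r(J)$ for the interval $J$ between $j$ and $j'$. Every $i\in J$,
except perhaps the first, has $H_{i-1}>\Omega/4>L$. For such $i$ we have
$r_i=x_i-F_i$ and $|x_i|\le4\eta_i/\Omega$. The exceptional term is at most
$L+\eta'(I)^{1/2}$ in absolute value. Therefore
\[
\Omega/4\le L+\eta'(I)^{1/2}+F^*(I)+4\eta(I)/\Omega .
\]
One of the last three terms is at least $\Omega/24$. Thus, whether or not
$\Omega>8L$,
\[
\Omega^2\le64L^2+576\{F^*(I)^2+\eta(I)+\eta'(I)\}.
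\]

\subsection{Condition (M)}

As in \citet{mw}, let $h_l$ solve $(1+2^{-l})h_l-Ph_l=f$, so that
\[
h_l=2^{-l}\sum_{n\ge1}(1+2^{-l})^{-n-1}(f+\dots+P^{n-1}f).
\]
Since $\sum_{l\ge0}2^{-3l/2}(1+2^{-l})^{-n-1}\le Cn^{-3/2}$, condition (M) gives
$\sum_l2^{-l/2}\|h_l\|_2<\infty$. Choose positive summable numbers
$\gamma_l\ge2^{-l/2}(\|h_l\|_2+\|h_{l-1}\|_2)$ and put $u_l=h_l-h_{l-1}$. Then
\begin{gather*}
\|u_l\|_2\le2^{l/2}\gamma_l,\qquad \|u_l-Pu_l\|_2\le2^{1-l/2}\gamma_l,\\
\cE(u_l)\le2\|u_l\|_2\|u_l-Pu_l\|_2\le4\gamma_l^2 .
\end{gather*}
Define $D=D[h_0]+\sum_{l\ge1}D[u_l]$. For every $L$,
\begin{equation}\label{eq:three}
r_i=-\sum_{l>L}D_i[u_l]+2^{-L}h_L(X_{i-1})+\{h_L(X_{i-1})-h_L(X_i)\}.
\end{equation}
Fix $m\ge1$ and let $\Gamma=\sum_{l\ge m}\gamma_l$. Given $I=(s,t]$, use
\eqref{eq:three} with $L=\max\{m,\lfloor\log_2|I|\rfloor\}$. We bound the sum of
each of its three terms over a subinterval of $I$.

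By Cauchy--Schwarz, the first sum is at most $F^*(I)$ in absolute value, where
$F=((\Gamma/\gamma_l)^{1/2}D[u_l])_{l>m}$ takes values in $\ell^2$. Here
$E|F_0|^2\le4\Gamma^2$.

Since $|I|\le2^{L+1}$, the square of the second sum is at most
$\sum_{i\in I}2\sum_{l\ge m}2^{-l}h_l(X_{i-1})^2$. The summand indexed by $i$ has
mean at most $2\Gamma^2$.

For the third, write $h_L=h_m+\sum_{m<l\le L}u_l$ and apply \eqref{eq:cob} to
$h_m$. Let $W_{l,i}=\max_{|j-i|\le2^l}u_l(X_j)^2$. We have
$u_l(X_j)-u_l(X_{j-1})=D_j[u_l]-(u_l-Pu_l)(X_{j-1})$, so Doob's inequality gives
$EW_{l,0}\le C2^l\gamma_l^2$. If $m<l\le L$, then $2^l\le|I|$, and each
$j\in[s,t]$ is within distance $2^l$ of at least $2^l$ points of $I$. Hence
\[
\max_{s\le j\le t}\Bigl(\sum_{m<l\le L}u_l(X_j)\Bigr)^2
\le\sum_{i\in I}\Gamma\sum_{l>m}\gamma_l^{-1}2^{-l}W_{l,i}.
\]
The summand indexed by $i$ has mean at most $C\Gamma^2$. Since $\Gamma\to0$ as
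$m\to\infty$, the lemma follows. \qed

\section{Proof of Theorem~\ref{thm:main}}
\label{app:main}

\subsection{Preliminary Results}

Let $\xi_i$ be real martingale differences with finite conditional variances, and
put $w_i=\xi_i^2+E(\xi_i^2\mid\cF_{i-1})$. The inequality
$e^{y-y^2/2}\le1+y+y^2/2$ shows that
$\exp\{\theta\xi(0,t]-\theta^2w(0,t]/2\}$ is a supermartingale; compare
\citet{bt}. So for any bounded stopping time $T\ge0$ and any $\theta,y>0$,
\begin{equation}\label{eq:sn}
\Pr\bigl(\xi(T,t]>\tfrac\theta2w(T,t]+y\text{ for some }t\ge T\bigm|\cF_T\bigr)\le e^{-\theta y}.
\end{equation}
For forward differences $Z$ we write $v_i=|Z_i|^2+E(|Z_i|^2\mid\cF_{i-1})$.

\begin{lemma}\label{lem:exp}
Let $Z$ be forward differences and let $I_j=(s_j,t_j]$, $1\le j\le a$, be disjoint
intervals of positive integers. Put $U_j=\max_{t\in I_j}|Z(s_j,t]|^2$ and
$U=\sum_jU_j$. There are real martingale differences $\xi_i$, vanishing outside
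$\bigcup_jI_j$, such that
\begin{equation}\label{eq:path}
U\le4\sum_jv(I_j)+\sum_i\xi_i,\qquad w_i\le16U_jv_i\quad(i\in I_j).
\end{equation}
Consequently, for all $m,y>0$,
\begin{equation}\label{eq:exp}
\Pr\Bigl(U>8\sum_jv(I_j)+2y,\ \max_jv(I_j)\le m\Bigr)\le e^{-y/(16m)}.
\end{equation}
\end{lemma}

\begin{proof}
We use the pathwise form of Doob's inequality due to \citet{acc}. Consider one
interval $(s,t]$. Put $z_i=|Z(s,i]|$ and $\bar z_i=\max_{s\le j\le i}z_j$. Summation
by parts gives $\sum_i\bar z_{i-1}(z_i-z_{i-1})\le\bar z_tz_t-\bar z_t^2/2$, and hence
\[
\bar z_t^2\le4z_t^2-4\sum_i\bar z_{i-1}(z_i-z_{i-1}).
\]
Let $e_i=Z(s,i]/z_i$, with $e_i=0$ if $z_i=0$. Then
$z_i-z_{i-1}\ge\langle e_{i-1},Z_i\rangle$ and
$z_t^2=\sum_i\{|Z_i|^2+2z_{i-1}\langle e_{i-1},Z_i\rangle\}$. So \eqref{eq:path}
holds with $\xi_i=(8z_{i-1}-4\bar z_{i-1})\langle e_{i-1},Z_i\rangle$, which
satisfies $|\xi_i|\le4\bar z_{i-1}|Z_i|$. For \eqref{eq:exp}, apply \eqref{eq:sn}
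with $\theta=1/(16m)$.
\end{proof}

For $0\le l\le k$, the \emph{blocks of level $l$} are the $2^{k-l}$ intervals
$((j-1)2^l,j2^l]$ contained in $(0,2^k]$. Define
\[
Q_{k,l}(Z)=2^{-k}\sum_{I\text{ of level }l}Z^*(I)^2 .
\]
For large $k$ fix nonempty sets $\cL_k\subset\{0,\dots,k\}$ such that
\begin{equation}\label{eq:levels}
\min\cL_k\to\infty,\qquad
\sum_k\exp(-\epsilon2^{k-\max\cL_k})<\infty\quad\text{for every }\epsilon>0 .
\end{equation}
With $\alpha=2^{k-l}$, this implies that
$\sum_k\sum_{l\in\cL_k}\alpha^2e^{-\epsilon\alpha}<\infty$ for every $\epsilon>0$.

\begin{lemma}\label{lem:max}
Let $Z$ be forward or backward differences. Suppose that either
\begin{enumerate}
\item[(a)] the sets $\cL_k$ have bounded cardinality; or
\item[(b)] $X$ is geometrically ergodic, $Z$ is forward, $Z_i$ is a function of
$(X_{i-1},X_i)$, and $E|Z_0|^p<\infty$ for some $p>2$.
\end{enumerate}
Then, with probability 1,
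$\limsup_k\max_{l\in\cL_k}Q_{k,l}(Z)\le C_0E|Z_0|^2$, where $C_0$ is an absolute
constant.
\end{lemma}

\begin{proof}
First let $Z$ be forward. Put $\lambda=8Ev_0=16E|Z_0|^2$, which we may assume is
positive. Apply Lemma~\ref{lem:exp} to the blocks $I_j$ of level $l$, and put
$n=2^k$. Since $Q_{k,l}(Z)\le4U/n$, it suffices to show that eventually
$U\le C\lambda n$ with an absolute constant $C$.

Assume (a). We may suppose that $\cL_k$ consists of one level $l=k-q$, where $q=q_k$.

\emph{Step 1: blocks with a large sum of $v$ are rare.} Let
$G_k=\{v(-2^k,0]\le\lambda2^k/4\}$. This event belongs to $\cF_0$, and by the
ergodic theorem it holds for all large $k$. For $0\le d\le k$, let $B_{k,d}$ be the
event that some block $I$ of level $k-d$ has $v(I)>\lambda|I|$. We claim that
\begin{equation}\label{eq:rare}
\sum_{k\ge d}\Pr(G_k\cap B_{k,d})\le(d+1)2^{d+2}.
\end{equation}
This is a form of upcrossing bound. The numbers
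$\omega_j=E|2^{-j}v(0,2^j]-\lambda/2|$ are nonincreasing in $j$, and
$\omega_0\le\lambda$. Cut $(-2^k,2^k]$ into $2^{d+1}$ equal intervals, and let $y$
be the list of the averages of $v-\lambda/2$ over them. Writing
$\operatorname{av}$ for the arithmetic mean,
\[
\operatorname{av}|y|-|\operatorname{av}y|=2\min\{\operatorname{av}y^+,\operatorname{av}y^-\}.
\]
The left side has expectation $\omega_{k-d}-\omega_{k+1}$. On $G_k$ we have
$\operatorname{av}y^-\ge\lambda/8$, and on $B_{k,d}$ we have
$\operatorname{av}y^+\ge2^{-d-2}\lambda$. Therefore
\[
2^{-d-2}\lambda\Pr(G_k\cap B_{k,d})\le\omega_{k-d}-\omega_{k+1}.
\]
The sum of the right side over $k\ge d$ is at most $(d+1)\omega_0$, which proves
\eqref{eq:rare}.

\emph{Step 2: stopping.} Put $\mu_t=\max_jv(I_j\cap(0,t])$. For $0\le d\le q$, let
$T_d$ be the first $t\in(0,n]$ with $\mu_t>\lambda2^{k-d}$, or $n+1$ if there is
none. Put $T_{q+1}=0$, so that $T_{q+1}<T_q\le\dots\le T_0$. Define
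\[
(\theta_d,y_d)=\Bigl(\frac{2^{d/2}}{72\lambda n},\ 2^{-d/4}\lambda n\Bigr)\quad(d<q),
\qquad
(\theta_q,y_q)=\Bigl(\frac{2^q}{72\lambda n},\ \lambda n\Bigr).
\]
Let $A_{k,d}$ be the event that $T_{d+1}\le n$ and
$\xi(T_{d+1},t]>\frac12\theta_dw(T_{d+1},t]+y_d$ for some $t\ge T_{d+1}$. For $d<q$,
the event $T_{d+1}\le n$ implies $B_{k,d+1}$. So \eqref{eq:sn} gives
\[
\Pr(G_k\cap A_{k,d})\le e^{-2^{d/4}/72}\Pr(G_k\cap B_{k,d+1})\quad(d<q),
\qquad \Pr(A_{k,q})\le e^{-2^q/72}.
\]
By \eqref{eq:rare} and \eqref{eq:levels}, these bounds have a finite sum over all
$k$ and $d$. Thus, with probability 1, for all large $k$ no $A_{k,d}$ occurs. Also
$v(0,n]\le\lambda n$ for all large $k$, and then $T_0=n+1$.

\emph{Step 3: the bound.} For such $k$, split $(0,n]$ into the intervals
$J_d=\{t:T_{d+1}<t<T_d\}$, $0\le d\le q$, and the set $\mathcal T$ of those points
$T_1,\dots,T_q$ that are at most $n$. We have $v(I_j\cap J_d)\le\lambda2^{k-d}$ for
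all $j$, so \eqref{eq:path} gives $w(J_d)\le16\lambda2^{k-d}U$. Hence
\[
\sum_{d=0}^q\xi(J_d)\le\frac U9\Bigl(1+\sum_{d\ge0}2^{-d/2}\Bigr)+\sum_{d=0}^qy_d
\le\frac U2+8\lambda n .
\]
For $t\in\mathcal T$, let $d\ge1$ be the least index with $T_d=t$. Then
$v_t\le\mu_t\le\lambda2^{k-d+1}$, and distinct $t$ have distinct $d$. Therefore
\[
\sum_{t\in\mathcal T}|\xi_t|\le4U^{1/2}\sum_{d\ge1}(\lambda2^{k-d+1})^{1/2}\le14(\lambda nU)^{1/2}.
\]
Now \eqref{eq:path} yields $U\le12\lambda n+U/2+14(\lambda nU)^{1/2}$, and so
$U\le C\lambda n$.

If $Z$ is backward, apply the same estimates for each $k$ to $Z_{2^k+1-i}$ with the
reversed filtration. The estimates used only stationarity and the martingale
property, and the reflection preserves $Q_{k,l}$. The event $G_k$ now concerns
$(2^k,2^{k+1}]$, and it still holds for all large $k$.

Assume (b). Split $v_i$ according to whether it exceeds $m^{1/4}$. The part above
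this level has mean $O(m^{-(p-2)/8})$. By \eqref{eq:cov}, the sum of the other part
over $(0,m]$ has variance $O(m^{3/2})$. Hence $\Pr(v(0,m]>\lambda m)\le Cm^{-c}$.
Let $l_k=k-\lceil\log_2k\rceil$. By the Borel--Cantelli lemma, eventually all of
the at most $2k$ blocks of level $l_k$ satisfy $v(I)\le\lambda|I|$. On this event
$v(0,n]\le\lambda n$, and every block of level $l$ has
$v(I)\le\lambda2^{\max\{l,l_k\}}$. By \eqref{eq:exp}, the probability that this
event holds and $U>10\lambda n$ is at most $e^{-2^{k-l}/16}+e^{-k/16}$. This is
summable over $l\in\cL_k$ and $k$.
\end{proof}

For a real sequence $Z$, integers $0\le u<b$ and $a=\lfloor(n-u)/b\rfloor$, define
\begin{align*}
V_{n,b,u}(Z)&=\frac1n\sum_{j=1}^aZ(u+(j-1)b,\,u+jb]^2,\\
R_{n,b}(Z)&=\frac1n\max_{I\subset(0,n],\,|I|\le b}Z(I)^2+\frac b{n^2}Z(0,n]^2 .
\end{align*}
Each of $V$, $R$ and $Q$ is the square of a seminorm in $Z$. Let $\mathcal A_k$ be
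the set of triples $(n,b,u)$ with $2^{k-1}<n\le2^k$, $0\le u<b$, and
$2^{l-1}<b\le2^l$ for some $l\in\cL_k$. For such a triple, a batch meets at most two
blocks of level $l$, and a block meets at most three batches. By Cauchy--Schwarz,
\begin{equation}\label{eq:VQ}
V_{n,b,u}(Z)\le12Q_{k,l}(Z),\qquad R_{n,b}(Z)\le8Q_{k,l}(Z).
\end{equation}

\begin{lemma}\label{lem:bdd}
If $Z$ is a bounded real sequence of forward differences, then with probability 1
\[
\max_{\mathcal A_k}\{|V_{n,b,u}(Z)-EZ_0^2|+R_{n,b}(Z)\}\to0 .
\]
\end{lemma}

\begin{proof}
Assume that $|Z_i|\le1$, so that $v_i\le2$. Fix a power of two $\eta\le1/8$.
Consider any $a$ disjoint intervals $I_j=(s_j,t_j]$ of length at most $L$. By
\eqref{eq:exp},
\begin{equation}\label{eq:b1}
\Pr(U>18aL)\le e^{-a/32}.
\end{equation}
The variable $N=\sum_j\{Z(I_j)^2-\sum_{i\in I_j}Z_i^2\}$ is the sum of the
martingale differences $2Z(s_j,i-1]Z_i$, $i\in I_j$, for which $\sum_iw_i\le8LU$.
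Apply \eqref{eq:sn} to $\pm N$ with $\theta=\eta/L$ and $y=\eta aL$. Together with
\eqref{eq:b1}, this gives
\begin{equation}\label{eq:b2}
\Pr(|N|>73\eta aL)\le3e^{-\eta^2a}.
\end{equation}

There are too many batch sizes for a union bound, so we round them. Let $k$ be
large, $l\in\cL_k$, $\alpha=2^{k-l}$ and $\Delta=\eta2^l$. For a triple
$(n,b,u)$ of level $l$ we have $\alpha/4\le a\le2\alpha$. Round $u$ down to a
multiple $u'$ of $\Delta$, and round $b$ down to a multiple $b'$ of
$\max\{1,\Delta/\alpha\}$. Put $t_j=u+jb$ and $t_j'=u'+jb'$. Then
\[
b'\ge2^{l-1}\ge3\Delta,\qquad 0\le t_j-t_j'\le3\Delta\quad(0\le j\le a).
\]
There are at most $2\alpha^2/\eta^2$ possible triples $(u',b',a)$. For each of them,
apply \eqref{eq:b2} to the intervals $(t_{j-1}',t_j']$, and apply \eqref{eq:b1} to
the disjoint intervals $(t_j',t_j'+3\Delta]$. By \eqref{eq:levels}, the exceptional
probabilities are summable over the triples, $l$ and $k$. So, eventually and
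uniformly over $\mathcal A_k$,
\begin{gather*}
\sum_{j=1}^a\{Z(t_{j-1},t_j]-Z(t_{j-1}',t_j']\}^2\le C\eta n,\\
\Bigl|\sum_{j=1}^aZ(t_{j-1}',t_j']^2-\sum_{i=1}^nZ_i^2\Bigr|\le C(\eta+1/\alpha)n .
\end{gather*}
In the second line we used the fact that $(t_0',t_a']$ omits at most $3\cdot2^l$
points of $(0,n]$. The claim for $V$ follows from the ergodic theorem on letting
$\eta\to0$.

For $R$, apply \eqref{eq:exp} to each single block of level $l$ with $y=\eta2^k$,
and to $(0,2^k]$ with $y=\eta\alpha2^k$. Outside an event of probability at most
$(\alpha+1)e^{-\eta\alpha/32}$, this gives $R_{n,b}(Z)\le C(\eta+1/\alpha)$. These
probabilities are again summable.
\end{proof}

\begin{lemma}\label{lem:bc}
Let $\mathcal G_k$ be a filtration and $A_k\in\mathcal G_k$. Suppose that
$\Pr(A_k\mid\mathcal G_{k-1})\ge\rho_k\one_{B_k}$, where $\rho_k\ge0$ are constants
with $\sum_k\rho_k=\infty$, and $\Pr(B_k)\ge c>0$ for all $k$. Then, with positive
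probability, infinitely many $A_k$ occur.
\end{lemma}

\begin{proof}
If $B=\{\sum_k\rho_k\one_{B_k}\le K\}$ had probability greater than $1-c$, then
$K\ge\sum_k\rho_k\Pr(B_k\cap B)=\infty$. So $\sum_k\rho_k\one_{B_k}=\infty$ with
probability at least $c$. Now apply L\'evy's conditional Borel--Cantelli lemma.
\end{proof}

\subsection{Sufficiency of \eqref{eq:B}}

Fix $\kappa\ge1$. Let $\cL_k$ consist of the values $\lceil\log_2b\rceil$ for
integers $b\in[b_n/\kappa,\kappa b_n]$ and $2^{k-1}<n\le2^k$. Then \eqref{eq:B}
implies \eqref{eq:levels}. If $b_n$ is regular, these sets have bounded cardinality.

\begin{proposition}\label{prop:unif}
Assume (i) or (ii) of Theorem~\ref{thm:main}, and \eqref{eq:B}. For every initial
distribution, with probability 1,
\[
\max_{\mathcal A_k}\{|V_{n,b,u}(x)-\sigma_g^2|+R_{n,b}(x)\}\to0
\quad\text{and}\quad
\limsup_k\max_{l\in\cL_k}Q_{k,l}(x)<\infty .
\]
\end{proposition}

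\begin{proof}
Changing finitely many $x_i$ changes $V^{1/2}$, $R^{1/2}$ and $Q^{1/2}$ by
$O(2^{-k/2})$. Both statements are thus tail events, and we may assume that $X$ is
stationary. Write $x=D+r$ as in Lemma~\ref{lem:approx}. In case (ii), use the last
sentences of Lemmas~\ref{lem:five} and~\ref{lem:approx}. Put
\[
D_i'=D_i\one(|D_i|\le L)-E\{D_i\one(|D_i|\le L)\mid\cF_{i-1}\},\qquad D''=D-D'.
\]
Lemma~\ref{lem:max} applies to $D$ and $D''$, through (a) in case (i) and through
(b) in case (ii). It also applies to $F$ and $G$, which vanish in case (ii). By
\eqref{eq:dom},
\[
Q_{k,l}(r)\le K2^{-l}+Q_{k,l}(F)+Q_{k,l}(G)+2^{-k}\Theta(0,2^k].
\]
Since $\epsilon$ in Lemma~\ref{lem:approx} is arbitrary, Lemma~\ref{lem:max} and the
ergodic theorem give $\max_{l\in\cL_k}Q_{k,l}(r)\to0$. Together with
Lemma~\ref{lem:max} for $D$, this proves the second statement.

Next, $x=D'+D''+r$. By \eqref{eq:VQ} and Lemmas~\ref{lem:max} and~\ref{lem:bdd},
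\[
\limsup_k\max_{\mathcal A_k}\bigl\{|V_{n,b,u}(x)^{1/2}-(ED_0'^2)^{1/2}|+R_{n,b}(x)^{1/2}\bigr\}
\le C(ED_0''^2)^{1/2}.
\]
As $L\to\infty$, $ED_0''^2\to0$ and $ED_0'^2\to ED_0^2=\sigma_g^2$.
\end{proof}

Recall that $\hat x_i=x_i-S_n/n$. We have $\sbm=n\{(a-1)b\}^{-1}V_{n,b,0}(\hat x)$ and
\[
|V_{n,b,0}(\hat x)^{1/2}-V_{n,b,0}(x)^{1/2}|\le b^{1/2}|S_n|/n\le R_{n,b}(x)^{1/2}.
\]
So Proposition~\ref{prop:unif} gives $\sbm\to\sigma_g^2$, uniformly over
$b\in[b_n/\kappa,\kappa b_n]$.

\subsection{Necessity of \eqref{eq:B}}

Changing finitely many values $g(X_i)$ changes $\hat\sigma_{BM}$ by $O(n^{-1/2})$.
By the zero-one law, it therefore suffices to show that
$\limsup\sbm>\sigma_g^2$ with positive probability for the stationary chain.

Choose $\epsilon_0>0$ with $\sum_ke^{-\epsilon_0\alpha_k}=\infty$, and let $n_k$
attain the minimum defining $\alpha_k$. Restrict $k$ to large values in a residue
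class modulo 3 along which the series still diverges. Let
$p=\frac13\Pr\{\mathrm N(0,1)\ge2\}$. The CLT holds from every starting point, so
the sets
\begin{multline*}
\bigl\{x:\ \Pr\nolimits_x(S_b\ge2\sigma_g\sqrt b)\ge2p,\
\Pr\nolimits_x(S_b\le-2\sigma_g\sqrt b)\ge2p\\
\text{and }\|P^b(x,\cdot)-\pi\|\le p/2\text{ for all }b\ge m\bigr\}
\end{multline*}
increase to $\sX$ as $m\to\infty$. Fix one of them, $\Lambda$, with
$\pi(\Lambda)\ge1-p/2$. For large $b$, every $x\in\Lambda$ and either sign,
\begin{equation}\label{eq:force}
\Pr\nolimits_x(\pm S_b\ge2\sigma_g\sqrt b,\ X_b\in\Lambda)\ge p .
\end{equation}

Choose $0<\rho\le1/8$ with $2\rho\log(1/p)\le\epsilon_0$. At $n=n_k$, put
\[
Z_j=\frac{S_{jb}-S_{(j-1)b}}{\sigma_g\sqrt b},\qquad
m=\lceil\rho a\rceil,\qquad a'=a-2m,\qquad t_k=a'b .
\]
Then $n_{k-3}\le t_k\le n_k$. Let $B_k\in\cF_{t_k}$ be the event that
$X_{t_k}\in\Lambda$ and $\min_z\sum_{j\le a'}(Z_j-z)^2\ge(1-\rho)a'$.

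We claim that $\Pr(B_k)\to\pi(\Lambda)$. Take a bounded 1-Lipschitz function $\tau$
with $\var\tau(\mathrm N(0,1))>1-\rho$. Replacing $Z_j$ by $\tau(Z_j)$ does not
increase the minimum. By \eqref{eq:cov}, the averages of $\tau(Z_j)$ and
$\tau(Z_j)^2$ over $j\le a'$ have variance $O(1/a'+\beta_b)$. By the CLT, their means
converge to the corresponding normal moments. This proves the claim.

Let $A_k$ be the event that $B_k$ holds and that the last $2m$ of the $Z_j$ are
alternately at least $2$ and at most $-2$. By \eqref{eq:force},
\[
\Pr(A_k\mid\cF_{t_k})\ge p^{2m}\one_{B_k}\ge p^2e^{-\epsilon_0\alpha_k}\one_{B_k}.
\]
Since $A_k\in\cF_{t_{k+3}}$, Lemma~\ref{lem:bc} shows that infinitely many $A_k$
occur with positive probability. On $A_k$, each of the $m$ final pairs contributes at
least 8 to $\sum_j(Z_j-z)^2$, whatever the value of $z$. Hence
\[
(a-1)\sbm/\sigma_g^2\ge(1-\rho)a'+8m\ge(1+5\rho)a . \tag*{\qed}
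\]

\section{Proof of Theorem~\ref{thm:rev}}
\label{app:rev}

If $\sigma_g^2<\infty$, apply Theorem~\ref{thm:main}. Assume from now on that
$\sigma_g^2=\infty$.

\subsection{Preliminary Results}

\citet{brz} used characteristic functions to show that $S_n/\sqrt n$ is then not
tight. We need the following stronger statement, which we prove by a related argument.

\begin{lemma}\label{lem:cf}
For every $\delta\ne0$, $E_\pi\exp(\mathrm i\delta S_n/\sqrt n)\to0$.
\end{lemma}

\begin{proof}
Put $t=\delta/\sqrt n$, $\varphi_j(x)=E_x\exp(\mathrm itS_j)$ and
$c_j=E_\pi\varphi_j$. Then $|\varphi_j|\le1$ and
$\varphi_{j+1}=e^{\mathrm itf}P\varphi_j$. It follows that $\|\varphi_j\|_2$ is
nonincreasing, and that
\[
\sum_j\cE(\varphi_j)\le1,\qquad\|\varphi_{j+1}-P\varphi_j\|_2\le|t|\|f\|_2 .
\]
In particular $|c_{j+1}-c_j|\le|t|\|f\|_2$. Comparing $\varphi_j$ with
$P^m\varphi_{j-m}$, or with 1 if $j<m$, gives
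$\|\varphi_j-c_j\|_2\le m|t|\|f\|_2+2\beta_m^{1/2}$ for every $m$. Thus
$\|\varphi_j-c_j\|_2=o(1)$, and $|c_j|\ge|c_n|-o(1)$ for $j\le n$. Here and below,
error terms are uniform in $j$ as $n\to\infty$.

Fix $h=h_m$ from \eqref{eq:hm} and put $u=h+Ph$. Then
\[
E_\pi[fu]=\cE(h)=\int_{[-1,1-1/m]}\frac{1+\lambda}{1-\lambda}\,\nu(d\lambda)=:s_m^2,
\]
and $s_m\to\infty$ by \eqref{eq:spec}. Since $E_\pi u=0$, the numbers
$d_j=E_\pi[u\varphi_j]$ are $o(1)$. By reversibility,
\[
d_{j+1}-d_j=E_\pi[u(e^{\mathrm itf}-1)P\varphi_j]-E_\pi[h(\varphi_j-P^2\varphi_j)].
\]
The first term on the right is $\mathrm itc_js_m^2+o(|t|)$. This holds because
$fu\in L^1(\pi)$, while $P\varphi_j-c_j$ is bounded and tends to 0 in $L^2(\pi)$. The
second term has modulus at most $s_m\cE(\varphi_j)^{1/2}$, by the Cauchy--Schwarz
inequality for the form $\cE$.

Multiply by $\bar c_j$ and sum over $0\le j<n$. Summation by parts shows that the
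left side is $o(\sqrt n)$. Therefore
\[
|t|s_m^2\sum_{j<n}|c_j|^2\le s_m\sqrt n+o(\sqrt n).
\]
Hence $\limsup_n|c_n|^2\le1/(|\delta|s_m)$. Let $m\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rev}}

By convergence in total variation, Lemma~\ref{lem:cf} also holds from every starting
point $x$. Fix $K>0$. The concentration inequality of \citet{ess} states that
\[
\sup_z\Pr(|Y-z|<K)\le CK\int_{-1/K}^{1/K}|Ee^{\mathrm isY}|\,ds .
\]
It shows that $\sup_z\Pr_x(|S_n-z|<K\sqrt n)\to0$ for every $x$. So there are an
integer $m$ and a set $\Lambda$ with $\pi(\Lambda)>7/8$ such that this supremum is at
most $1/4$ for all $x\in\Lambda$ and $n\ge m$.

Let $b=b_n\ge2m$ and $Z_j=S_{jb}-S_{(j-1)b}$. Call a batch \emph{good} if one of its
first $\lceil b/2\rceil$ states lies in $\Lambda$. By the ergodic theorem, eventually
at most $a/4$ batches are not good.

Now apply the strong Markov property at the first visit to $\Lambda$ within batch
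$j\ge2$. Given the earlier batches, the probability that batch $j$ is good and
$|Z_j-Z_{j-1}|<K\sqrt{b/2}$ is at most $1/4$. By the Azuma--Hoeffding inequality, this
happens for more than $a/2$ batches with probability at most $e^{-a/8}$. That bound is
summable in $n$.

Eventually, then, at least $a/4-1$ indices $j$ satisfy
$(Z_j-Z_{j-1})^2\ge K^2b/2$. Since $\sum_{j\ge2}(Z_j-Z_{j-1})^2\le4(a-1)b\,\sbm$, we
get $\liminf\sbm\ge K^2/32$. As $K$ is arbitrary, $\sbm\to\infty$. \qed

\section{Proof of Corollary~\ref{cor:lag}}
\label{app:lag}

The assumptions on $w$ give $w(t)=\int_{(0,1]}(s-|t|)^+\rho(ds)$ for a finite signed
measure $\rho$ with $\int s\,\rho(ds)=1$. For real $y\ge0$ put
$\Psi_n(y)=\sum_j(y-|j|)^+\hat\gamma_n(j)$. Then
\[
\hat\sigma_w^2=\int b_n^{-1}\Psi_n(sb_n)\,\rho(ds).
\]
The function $\Psi_n$ is linear between consecutive integers. For an integer $b$,
\begin{equation}\label{eq:bart}
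\Psi_n(b)=\frac1n\sum_{t\in\mathbb Z}\hat x\bigl((t,t+b]\cap(0,n]\bigr)^2 .
\end{equation}
Group the terms by the residue $u$ of $t$ modulo $b$. Replacing $\hat x$ by $x$
changes the square root of each group's contribution by at most $R_{n,b}(x)^{1/2}$.
After this replacement, the contribution is $V_{n,b,u}(x)$ plus at most two terms,
each bounded by $R_{n,b}(x)$. Proposition~\ref{prop:unif}, applied with every integer
$\kappa$, now shows that with probability 1
$b_n^{-1}\Psi_n(sb_n)\to s\sigma_g^2$ for all $s\in(0,1]$.

To justify passing to the limit in the integral, let $l=\lceil\log_2b_n\rceil$ and
$b\le b_n$. Each interval in \eqref{eq:bart} meets at most two blocks of level $l$,
and each block meets at most $2^{l+1}$ of the intervals. Hence
\[
0\le b_n^{-1}\Psi_n(b)\le C\{Q_{k,l}(x)+R_{n,b_n}(x)\}.
\]
The right side is bounded in $n$ by Proposition~\ref{prop:unif}, so dominated
convergence applies. \qed

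\section{Calculations for the Example}
\label{app:ex}

\subsection{Ergodicity and the FCLT}

The chain is irreducible, and $P(0,0)\ge1/6$. The return time to 0 has an exponential
moment, since $\sum_kp_kz^{2m_k}<\infty$ for $1<z<2$. The chain is therefore
geometrically ergodic \citep[Chapter 15]{mt}. We have
$\pi(k,\pm,i)=\pi(0)p_k/2$. Since $M_k/m_k\le2^{m_k}$,
\[
E_\pi[g^2\phi(|g|)]\le\phi(1)+\sum_k\frac{2p_kM_k^2\,\phi(2^{m_k})}{m_k}
\le\phi(1)+\sum_k\frac2{k^2}<\infty .
\]
By symmetry, $E_\pi g=0$.

Write $g=g_1+g_2$, where $g_1$ is the restriction of $g$ to $\{+,-\}$. Then $Pg_1=0$,
so $g_1(X_i)$ are bounded martingale differences with variance $\pi(0)/2$. It remains
to show that $g_2$ is negligible.

A complete excursion of type $k$ has sum zero, and its partial sums are at most $M_k$
in absolute value. Let $k_n$ be the least $k$ with $M_k>\eta\sqrt n$. Since
$M_{k+1}^2\ge2M_k^2$, the probability of starting an excursion of type $k\ge k_n$ by
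time $n$ is at most
\[
n\sum_{k\ge k_n}\frac1{kM_k^2}\le\frac2{\eta^2k_n}\to0 .
\]
This proves the FCLT. Next, different excursions have independent symmetric signs.
An excursion of type $k$ is cut by an end of $\{0,\dots,n-1\}$ for at most $4m_k$
starting times. So
\[
\frac1nE_\pi\Bigl(\sum_{i<n}g_2(X_i)\Bigr)^2
\le4\sum_k\frac1k\min\Bigl\{\frac{m_k}n,\frac n{m_k}\Bigr\}\to0,
\]
where the limit uses $m_{k+1}\ge2m_k$. Thus $\sigma_g^2=\pi(0)/2$.

\subsection{Divergence of BM}

Fix $\theta\in(0,1)$ and $\lambda\ge1$. For large $k$, put $m=m_k$ and
$T=T_k=\lfloor M_k^2/\lambda\rfloor$. Then $4^m/(2\lambda m)\le T\le4^m$. Let
$y=(3T)^\theta$ if $\theta\le1/2$, and $y=T^{1-\theta}/2$ otherwise. In both cases
$m<y$ and $y^2\le3T$.

Suppose that $t\in(T,3T]$ has a prime factor $q\in(y,2y]$. Put $b=q$ if
$\theta\le1/2$, and $b=t/q$ otherwise. Then $t^\theta\le b\le6T^\theta$. For
$n=\lceil b^{1/\theta}\rceil$ we have $b_n=b$ and $t\le n\le C_\theta T$, where
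$C_\theta$ depends only on $\theta$. So at this sample size some batch $j\ge2$ ends
with $X_{t-1}$, and its length $b$ exceeds $m$.

Let $\ell=\lceil m/2\rceil$. For a prime $q\in(y,2y]$, let $H_q$ be the set of
$s\in(T,2T]$ such that $q$ divides $s+i$ for some $i\in(m-\ell,m]$. Counting residue
classes gives
\[
\frac{\ell T}{4y}\le|H_q|\le\frac{2\ell T}y,\qquad
|H_q\cap H_{q'}|\le\frac{4\ell^2T}{y^2}\quad(q\ne q').
\]
By Chebyshev's estimate, the number $N$ of these primes is at least $cy/\log y$.
Since $\log y\le2m$, the ratio $\zeta=N\ell/y$ is bounded away from zero. By
Cauchy--Schwarz, the union $H^{(k)}=\bigcup_qH_q$ satisfies
\[
|H^{(k)}|\ge\frac{(\zeta T/4)^2}{2\zeta T+4\zeta^2T}\ge cT .
\]
The sets $H^{(k)}$ are disjoint for large $k$.

For each $s\in H^{(k)}$, fix a corresponding $i$, and let $n$ and $j$ be associated
with $t=s+i$ as above. Suppose that $X_s=(k,\pm,1)$. Then the sum over batch $j$ minus
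the sum over batch $j-1$ equals $Y\pm iM_k/m$, where $Y$ is determined by
$X_0,\dots,X_{s-1}$. For at least one choice of sign, this difference is at least
$M_k/2$ in absolute value. Let $A_s$ be the event that $X_s=(k,\pm,1)$ with such a
sign. On $A_s$,
\[
\sbm\ge\frac{M_k^2}{8n}\ge\frac\lambda{8C_\theta}\qquad\text{at the sample size }n\ge s .
\]
Moreover,
\[
\Pr(A_s\mid\cF_{s-1})\ge\frac{p_k}2\one(X_{s-1}=0),\qquad
\sum_kp_k|H^{(k)}|\ge\sum_k\frac c{\lambda k}=\infty .
\]
Lemma~\ref{lem:bc}, applied to the stationary chain, shows that
$\limsup\sbm\ge\lambda/(8C_\theta)$ with positive probability. By the zero-one law
this has probability 1 for every initial distribution. Letting $\lambda\to\infty$
completes the proof of Theorem~\ref{thm:ex}. \qed

\end{document}
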